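\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\zeta}
\newcommand{\wT}{\widehat{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Zeros and values of Jones polynomials at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values that Jones polynomials of knots take at roots of unity of order $1$, $2$, $3$, $4$ and $6$ have been understood since the 1980s. We determine the set of values at every root of unity of odd order. We also prove that if the order of $\z$ is not $1$, $2$, $3$, $4$ or $6$ times a prime power, then every element of $\Z[\z]$ is the value at $\z$ of the Jones polynomial of a knot. Our methods decide which cyclotomic polynomials $\Phi_n$ divide the Jones polynomial of a knot, for all $n$ outside the single family $18,54,162,\dots$.
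\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Soon after discovering his invariant $V_K(t)\in\Z[t^{\pm1}]$, Jones \cite{Jones} showed that every knot $K$ satisfies
\begin{equation}\label{JonesCong}
V_K(t)\equiv 1 \pmod{(t-1)(t^3-1)}.
\end{equation}
Murakami \cite{Murakami} and Lickorish and Millett \cite{LM} evaluated $V_K$ at two further roots of unity. Their formulas give
\begin{equation}\label{Classical}
V_K(i)=\pm1\qquad\text{and}\qquad V_K\bigl(e^{\pi i/3}\bigr)=\pm\bigl(i\sqrt3\bigr)^m
\end{equation}
for some integer $m\geq0$. It is a long-standing problem to say which polynomials are Jones polynomials, and Lin has asked for a description of their zeros (see Section~1 of \cite{Ohtsuki}). Approximation results are available. For instance, Jin, Zhang, Dong and Tay \cite{JZDT} proved that the zeros of Jones polynomials are dense in the complex plane, and Freedman, Larsen and Wang \cite{FLW} proved density theorems for the associated braid group representations at $e^{2\pi i/n}$. Such results do not say whether a given number is a zero or a value.

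Here we consider these exact questions at roots of unity. Champanerkar and Kofman \cite{CK} studied links with cyclotomic Jones polynomials, and Mroczkowski \cite{Mro} proved that infinitely many roots of unity are zeros of Jones polynomials of knots. His examples vanish at the roots of unity of order $2d$, where $d>1$ divides a number of the form $2m^2-1$ or $m^2+m-1$. These orders are all twice an odd number, and they omit $26$, for example. In the other direction, he observed that (\ref{JonesCong}) and (\ref{Classical}) rule out certain orders.\footnote{We recall the short argument in Section~\ref{ZeroProof}.} We prove that there is no other obstruction, with the possible exception of one geometric progression. Throughout, a {\it prime power} is a number $\ell^k$ with $\ell$ prime and $k\geq0$.

\begin{theorem}\label{Zeros}
Let $\z$ be a root of unity of order $n$, where $n\notin\{2\cdot3^k : k\geq2\}$. There is a knot $K$ with $V_K(\z)=0$ if and only if $n$ is not $1$, $3$, $4$ or $6$ times a prime power.
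\end{theorem}

For most $n$ the number $0$ plays no particular role. We say that $n$ is {\it special} if it is $1$, $2$, $3$, $4$ or $6$ times a prime power.

\begin{theorem}\label{Values}
If $\z$ is a root of unity whose order is not special, then
$$\{V_K(\z) : K \text{ a knot}\}=\Z[\z].$$
\end{theorem}

For odd orders we need no exceptions. Moreover, we can prescribe the values at all the $n$th roots of unity at once, using only {\it iterated torus knots}, the knots obtained from the unknot by repeated cabling.

\begin{theorem}\label{Odd}
Let $n\geq1$ be odd, and suppose that $P\in\Z[t^{\pm1}]$ satisfies $P\equiv1\pmod{(t-1)(t^3-1)}$. Then there is an iterated torus knot $K$ for which
$$V_K(t)\equiv P(t)\pmod{t^n-1}.$$
\end{theorem}

Together with (\ref{JonesCong}), this gives the following corollary.

\begin{corollary*}
If $\z$ is a root of unity of odd order, then
$$\{V_K(\z) : K \text{ a knot}\}=1+(\z-1)(\z^3-1)\,\Z[\z].$$
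In particular, if the order is a prime greater than $3$, then the values are exactly the integers of $\Q(\z)$ that are congruent to $1$ modulo $(1-\z)^2$.
\end{corollary*}

\begin{remark}
We do not know whether the roots of unity of order $18,54,162,\dots$ are zeros of Jones polynomials. Nor do we determine the full set of values when the order is even and special.
\end{remark}

The proofs rest on finding operations on knots which, at a given root of unity, add a constant to the Jones polynomial. For odd $n$ we obtain them in Section~\ref{OddProof} from the cabling formula and the periodicity of the colored Jones polynomials in the color. For even $n$ our operations only add the multiples of some integer $M$, and so in Section~\ref{Residues} we show how to reach every residue class modulo $M$. We prove Theorems~\ref{Zeros} and~\ref{Values} in Section~\ref{EvenProof}, and Section~\ref{Examples} contains examples.

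\section{Proof of Theorem~\ref{Odd}}\label{OddProof}

Let $J_K(k)\in\Z[t^{\pm1/2}]$ be the colored Jones polynomial of the zero-framed knot $K$ in the $k$-dimensional representation. It is normalized so that the unknot has value
$$[k]:=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}.$$
We have $J_K(1)=1$ and $J_K(2)=[2]\,V_K(t)$, and we put $J_K(-k):=-J_K(k)$. For $k\geq1$ the quotient $J'_K(k):=J_K(k)/[k]$ lies in $\Z[t^{\pm1}]$, and it is multiplicative under connected sum.

We require two known results. The first is Habiro's expansion \cite{Habiro}
$$J'_K(k)=\sum_{l\geq0}C_{K,l}(t)\prod_{j=1}^{l}\bigl(t^k+t^{-k}-t^j-t^{-j}\bigr),$$
where the $C_{K,l}\in\Z[t^{\pm1}]$ do not depend on $k$. The sum is finite for each $k$, and so
\begin{equation}\label{Period}
J'_K(k+n)=J'_K(k)\qquad\text{whenever } t^n=1.
\end{equation}
The second is the cabling formula of Rosso and Jones \cite{RJ} and Morton \cite{Morton} (see \cite{KT} for this form). For coprime integers $p\geq1$ and $q$, let $K_{p,q}$ be the cable of $K$ that winds $p$ times along the longitude and $q$ times along the meridian. Then
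\begin{equation}\label{Cable}
J_{K_{p,q}}(k)=t^{pq(k^2-1)/4}\sum_{j=-(k-1)/2}^{(k-1)/2}t^{-qj(pj+1)}\,J_K(2pj+1),
\end{equation}
where $j$ increases in steps of $1$. In particular, we have
\begin{align}
J_{K_{2,q}}(2)&=t^{q/2}J_K(3)-t^{3q/2},\label{Cable2}\\
J_{K_{p,q}}(3)&=t^{2pq}+t^{q(p-1)}J_K(2p+1)-t^{q(p+1)}J_K(2p-1).\label{Cable3}
\end{align}

\begin{proof}[Proof of Theorem~\ref{Odd}]
We may assume that $n\geq3$. We work in the ring $\Z[t]/(1+t+\dots+t^{n-1})$, in which an identity holds if and only if it holds at every $n$th root of unity other than $1$. Put $p:=(n+1)/2$ and $s:=t^p$. Since $s^2=t$, we may specialize $t^{1/2}$ to $s$.

As $s^n=1$, we have $[n]=0$ and $[n+2]=[2]$. By (\ref{Period}), this gives $J_K(2p-1)=0$ and $J_K(2p+1)=J_K(2)$. For $r$ coprime to $p$, formula (\ref{Cable3}) therefore becomes
$$J_{K_{p,r}}(3)=s^{2r}+s^{-r}J_K(2).$$
Now let $q$ be odd, and let $K'$ be the $(2,q)$-cable of $K_{p,r}$. By (\ref{Cable2}), we find that
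\begin{equation}\label{Affine}
J_{K'}(2)=F_{a,c}\bigl(J_K(2)\bigr),\qquad\text{where}\quad F_{a,c}(W):=cW+a^3\bigl(c^{-2}-1\bigr),
\end{equation}
with $a=s^q$ and $c=s^{q-r}$. Since $n$ is coprime to $2$ and to $p$, the residues of $q$ and $r$ modulo $n$ can be chosen freely. Hence $a$ and $c$ may be arbitrary powers of $t$.

The $n$th iterate of $F_{a,c}$ is the identity, because $(c^{-2}-1)(1+c+\dots+c^{n-1})=0$. The compositions of the maps $F_{a,c}$ therefore form a group, and this group preserves the set of values of $J_K(2)$ on iterated torus knots. It contains $F_{t,1/s}\circ F_{1,1/s}^{-1}$, which is translation by $(t-1)(t^3-1)$. Conjugation by $F_{1,t}$ turns translation by $w$ into translation by $tw$. Thus the group contains the translations by all multiples of $(t-1)(t^3-1)$.

We apply translation by $[2](P-1)$ to the value $[2]$ of the unknot. The result is an iterated torus knot $K$ with $[2]V_K=[2]P$ in our ring. As $[2]$ does not vanish at roots of unity of odd order, $V_K$ and $P$ agree at every $n$th root of unity other than $1$. They also agree at $1$, and the theorem follows.
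\end{proof}

\section{Values modulo an integer}\label{Residues}

In this section and the next, $\z$ is a root of unity of order $n$, and $R:=\Z[\z]$. We shall often use the fact that
\begin{equation}\label{Units}
\Phi_d(\z)\in R^\times\quad\text{for } d\in\{1,2,3,4,6\},\qquad\text{if $n$ is not special.}
\end{equation}
Indeed, if $\eta$ has order $d$, then $\z-\eta$ is a unit unless the order of $\z/\eta$ is a power of a prime $\ell$. In that case $n$ is a power of $\ell$ times the prime-to-$\ell$ part of $d$, and so it is special.

We use the Kauffman bracket \cite{Kauffman, Lickorish}, and we record the bracket of a tangle as a vector, in the manner of Eliahou, Kauffman and Thistlethwaite \cite{EKT}. Suppose that $n>2$. Fix $A$ with $A^{-4}=\z$, and put
$$\delta:=-A^2-A^{-2}\neq0,\qquad \theta:=\delta^2-1=\z+1+\z^{-1}.$$
A knot diagram $K$ of writhe $w(K)$ has $V_K(\z)=(-A^3)^{-w(K)}\br K$.

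Our tangles are diagrams with four endpoints NW, NE, SW and SE. Let $H$ consist of two horizontal arcs, and let $I$ consist of two vertical arcs. If $\br T=a\br H+b\br I$, then we set
$$v(T)=(x,y):=(\delta a+b,\ b),$$
which we regard as a column vector. Thus $v(H)=(\delta,0)$ and $v(I)=(1,1)$. Let $\wT$ be the closure of $T$ that joins NW to SW and NE to SE. The following rules are immediate for $H$ and $I$, and they hold in general by linearity.
\begin{enumerate}
\item[(a)] Stacking two tangles vertically multiplies their vectors coordinatewise.
\item[(b)] A quarter turn acts on $v(T)$ by the matrix $S:=\delta^{-1}\left(\begin{smallmatrix}1&\theta\\1&-1\end{smallmatrix}\right)$.
\item[(c)] We have $\br\wT=(x+\theta y)/\delta$.
\end{enumerate}
The {\it half twist} with bracket $A\br H+A^{-1}\br I$ has the vector
\begin{equation}\label{Half}
-A^3\cdot(1,\,-\z).
\end{equation}

We call $T$ {\it admissible} if it has no closed components, and its strands join NW to NE and SW to SE. In this case $\wT$ is a knot, and we define
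$$\bigl(X(T),Y(T)\bigr):=\delta^{-1}(-A^3)^{-w(\wT)}\,v(T),$$
so that
\begin{equation}\label{VXY}
V_{\wT}(\z)=X(T)+\theta\,Y(T).
\end{equation}

\begin{theorem}\label{ModM}
Suppose that $n$ is not special, and let $M$ be a positive integer. There is a unit $Y\in R^\times$ with the following property. For every $\alpha\in R$ there is an admissible tangle $T$ with $X(T)\in\alpha+MR$ and $Y(T)=Y$.
\end{theorem}

\begin{proof}
We use two operations that preserve admissibility. The first stacks $2m$ half twists below $T$, where $m\in\Z$. This does not change the orientation of $T$. The two strands of the twist run in opposite directions, and so the writhe increases by $2m$, just as it does for $T=H$. By (\ref{Half}), the effect is
\begin{equation}\label{Op1}
(X,Y)\longmapsto(X,\ \z^{2m}Y).
\end{equation}

For the second, let $C$ be the stack of two half twists, so that $\br C=(1-A^4)\br H+A^{-2}\br I$. We attach $C$ to the right of $T$, stack the mirror image $C^{-1}$ below the result, and make a quarter turn. Before the turn, the strand starting at NW runs along the upper strand of $T$, down through $C$, back along the lower strand of $T$, and down through $C^{-1}$ to SW. The other strand passes through $C$ and $C^{-1}$ in a single direction. Hence the new tangle is admissible, and $T$ is oriented as in $\wT$. The crossings of $C$ and $C^{-1}$ have opposite signs, so the writhe is unchanged.

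We compute the effect on brackets by linearity. The operation takes $H$ to $H$. Attaching $C$ to the right of $I$ multiplies the bracket of $I$ by
$$h:=1-A^4+\delta A^{-2}=-(\z+\z^{-1}),$$
and the quarter turn of $C^{-1}$ has the vector $(h,\,1-\z)$. Thus $(1,0)$ is fixed, while $(1,1)$ is taken to $(h^2,\,h(1-\z))$. The effect of the second operation is therefore
\begin{equation}\label{Op2}
(X,Y)\longmapsto(X+\kappa Y,\ \rho Y),\qquad \kappa:=\z^2+1+\z^{-2},\quad \rho:=(\z^2+1)(1-\z^{-1}).
\end{equation}

We start from the quarter turn of $C$. It is admissible, its closure has writhe $2$, and its coordinates are
\begin{equation}\label{Start}
X_0=\frac{\z+\z^3}{1+\z},\qquad Y_0=\frac{\z(1-\z)}{1+\z}.
\end{equation}
By (\ref{Units}), we have $X_0\in R$, and $Y_0$, $\kappa$ and $\rho$ are units. Applying (\ref{Op1}) with $m$, then (\ref{Op2}), and then (\ref{Op1}) with $-m$ takes $(X,Y)$ to $(X+\kappa\z^{2m}Y,\,\rho Y)$. For any integers $m_0,\dots,m_{k-1}$ we thus obtain an admissible tangle with
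$$X=X_0+\kappa Y_0\sum_{i=0}^{k-1}\rho^i\z^{2m_i},\qquad Y=\rho^kY_0.$$

It remains to show that for some fixed $k$ the sum represents every class modulo $M$. Choose $e\geq1$ with $\rho^e\equiv1\pmod M$, and let $k=enM$. Each class modulo $e$ contains $nM$ of the indices $i$. Starting with all $m_i=0$ and then altering some of them, we can change the sum modulo $M$ by any expression
$$\sum_{j=0}^{e-1}\sum_{m=0}^{n-1}c_{j,m}\,\rho^j\bigl(\z^{2m}-1\bigr)\qquad(0\leq c_{j,m}<M).$$
These expressions represent every element of $(\z^2-1)\,\Z[\z^2,\rho]$ modulo $M$. The inverse of the unit $\z^2+1$ lies in $\Z[\z^2]$, so the definition of $\rho$ gives $\z^{-1}\in\Z[\z^2,\rho]$. Hence $\Z[\z^2,\rho]=R$. Since $\z^2-1$ is a unit, this completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{Zeros} and \ref{Values}}\label{EvenProof}

The next theorem allows us to pass from congruences to equalities.

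\begin{theorem}\label{Exact}
Suppose that $n$ is even and not special. There are an integer $M\geq1$ and a number $\gamma\in R$ such that, for every admissible tangle $T$ and every $r\in R$, some knot $K$ satisfies
$$V_K(\z)=X(T)+(\gamma+Mr)\,Y(T).$$
\end{theorem}

\subsection{Proof of Theorem~\ref{Exact} when $4\mid n$}
Let $\Lambda\subset R$ be the set of values at $\z$ of $J'_L(3)$, as $L$ ranges over all knots. It contains $1$, and it is closed under multiplication. We first show that it contains a coset of $MR$ for some $M\geq1$.

Put $p:=n/2+1$. This number is odd and coprime to $n$, and $\z^p=-\z$. At $t=\z$ we have $[2p+1]=-[3]$ and $[2p-1]=-1$. By (\ref{Period}), we obtain $J_L(2p+1)=-J_L(3)$ and $J_L(2p-1)=-1$. For even $q$ coprime to $p$, formula (\ref{Cable3}) now reads
$$J_{L_{p,q}}(3)=2\z^{2q}-J_L(3).$$
Every even class modulo $n$ contains such a $q$. Since $[3]=\theta$, which is a unit by (\ref{Units}), the set $\Lambda$ is preserved by the maps $\lambda\mapsto2\theta^{-1}\z^{4j}-\lambda$ for $j\in\Z$. Composing these maps in pairs shows that $\Lambda+G=\Lambda$, where
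$$G:=2\theta^{-1}(\z^4-1)\,\Z[\z^4].$$
Moreover, $\Lambda$ contains $\mu:=2\theta^{-1}-1$. We start from $1$, and we alternately add elements of $G$ and multiply by $\mu$. This gives
$$\Lambda\supset\mu^3+\bigl(G+\mu G+\mu^2G+\mu^3G\bigr).$$
The field $\Q(\mu)$ is the maximal real subfield of $\Q(\z)$, and $\z^4$ is not real because $n\nmid8$. Hence $\mu$ generates $\Q(\z)$ over $\Q(\z^4)$, an extension of degree at most $4$. The group in parentheses therefore spans $\Q(\z)$ over $\Q$, and so it contains $MR$ for some $M\geq1$.

Given a knot $L$, we cut open a diagram of $L$ of writhe zero and double its strand. This produces a tangle $T_L$ joining NW to SW and NE to SE. Write $v(T_L)=(x,y)$. A cap placed on one end of $T_L$ can be retracted by Reidemeister II moves, and so $x=1$. The closure of $T_L$ is the zero-framed $2$-parallel of $L$. Since $z^2=1+(z^2-1)$ in the skein algebra of the annulus, where $z$ is the core and $z^2-1$ is the $3$-dimensional color, rule (c) gives $x+\theta y=1+J_L(3)$. Thus $y=J'_L(3)$.

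Stacking $T_L$ below an admissible $T$ gives an admissible tangle. The writhe is unchanged, because the two strands of $T_L$ run in opposite directions. By (\ref{VXY}), the closure has the value $X(T)+\theta J'_L(3)Y(T)$. The theorem follows with $\gamma=\theta\mu^3$. \qed

\subsection{Proof of Theorem~\ref{Exact} when $n\equiv2\pmod4$}\label{TwiceOdd}
Write $n=2N$ with $N\geq5$ odd, and put $u:=-\z$, so that $u^N=1$. We begin with two constructions, which are valid whether or not $n$ is special.

The first is Przytycki's $t_N$ move \cite{Przytycki}, which replaces two parallel arcs by $N$ half twists. By (\ref{Half}), it multiplies the bracket by $(-A^3)^N$. Using Reidemeister moves, which also change the bracket only by powers of $-A^3$, we can bring arcs of any two components side by side, in either relative direction. Since $N$ is odd, the move then reconnects them. In this way we can merge a closed component with any other component. We can also replace the pairing of the four endpoints of two strands by either of the other two pairings.

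The second encircles two vertical strands by a torus knot. A single unknotted circle around $I$ has the vector $(\delta,\delta')$, where $\delta':=-A^6-A^{-6}$ (see \cite{Lickorish}). By rule (a), encircling $I$ by an element $f(z)$ of the skein algebra of the annulus gives the vector $(f(\delta),f(\delta'))$. For coprime $p$ and $q$, the closure in the annulus of the braid $(\sigma_1\cdots\sigma_{p-1})^q$ equals
\begin{equation}\label{TorusSkein}
A^{q(p-1)}\bigl(e_p(z)-A^{-4q}e_{p-2}(z)\bigr),\qquad\text{where}\quad e_k(w+w^{-1})=\frac{w^{k+1}-w^{-k-1}}{w-w^{-1}}.
\end{equation}
This is the skein form of the case $k=2$ of (\ref{Cable}) (see \cite{RJ, Morton, FG}). We take $q=n$, with $p$ coprime to $n$. Then $A^{-4q}=1$, and $e_p-e_{p-2}$ takes the value $w^p+w^{-p}$ at $w+w^{-1}$. Up to a factor $\pm A^j$, stacking with the resulting tangle therefore acts on vectors by
$$D_p:=(1+\z^p)\,\diag\bigl(1,\ \beta(\z^p)\bigr),\qquad\text{where}\quad\beta(t):=t-1+t^{-1}=\Phi_6(t)/t.$$
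The number $N+2$ is coprime to $n$, and $\z^{N+2}=-\z^2$. This gives the identity
\begin{equation}\label{Beta}
\beta\bigl(\z^{N+2}\bigr)=-\bigl(\z^2+1+\z^{-2}\bigr)=-\theta\,\beta(\z).
\end{equation}

Now suppose that $n$ is not special. By a {\it frame} we mean a diagram in an annulus with four endpoints on each boundary circle. Inserting a tangle $T$ into the hole of a frame changes $v(T)$ by a $2\times2$ matrix. We consider these matrices up to factors $\pm A^j$. They form a monoid, and we let $\Gamma$ be its group of invertible elements.

The matrices $S$ and $U:=\diag(1,u)$ have finite order, so they belong to $\Gamma$. By (\ref{Units}), the numbers $1+\z$ and $\beta(\z)$ are units of the totally imaginary field $\Q(\z)$, and so they have norm $1$. Hence the product of the $D_p$, over all $1\leq p<n$ coprime to $n$, is the identity. It follows that each $D_p$ belongs to $\Gamma$.

By (\ref{Beta}), the matrix $D_1D_{N+2}^{-1}$ is a scalar multiple of $\diag(-\theta,1)$. Thus $g:=SD_1D_{N+2}^{-1}S\in\Gamma$ is a scalar multiple of $\left(\begin{smallmatrix}0&-\theta\\-1&1-\theta\end{smallmatrix}\right)$, and multiplying out gives
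$$g^{-1}UgU=u\mat1c01,\qquad c:=(1-\theta)(1-u)=-(\z+\z^{-1})(1+\z).$$
Here $u=-A^{-4}$, and $c$ is a unit by (\ref{Units}). Conjugation by $U^{-1}$ multiplies the upper right entry by $u$, and $\Z[u]=R$. Therefore $\Gamma$ contains $E_r:=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ for every $r\in R$.

Choose a frame with matrix $\pm A^jE_r$. Using $t_N$ moves, we may arrange that it has no closed components, and that it joins each inner endpoint to the outer endpoint of the same name. Its matrix keeps the same form. The frame now takes admissible tangles to admissible tangles, and the new closure traverses the inserted tangle $T$ just as $\wT$ does. The crossings of the frame contribute a constant to the writhe, independent of $T$. Hence the frame acts on $(X,Y)$ by a fixed matrix $\pm A^{j'}E_r$. Since $A^{4n}=1$, its $4n$th iterate acts exactly by $E_{4nr}$. By (\ref{VXY}), the theorem holds with $M=4n$ and $\gamma=\theta$. \qed

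\subsection{Proof of Theorem~\ref{Values}}
If $n$ is odd, then we apply the corollary to Theorem~\ref{Odd}, since $(\z-1)(\z^3-1)$ is a unit by (\ref{Units}). Suppose that $n$ is even, and let $\alpha\in R$. Take $M$ and $\gamma$ from Theorem~\ref{Exact}, and let $Y$ be the unit that Theorem~\ref{ModM} provides for this $M$. There is an admissible tangle $T$ with $Y(T)=Y$ and $X(T)\equiv\alpha-\gamma Y\pmod M$. As $Y$ is a unit, we have $\alpha=X(T)+(\gamma+Mr)Y(T)$ for some $r\in R$. Theorem~\ref{Exact} then gives a knot $K$ with $V_K(\z)=\alpha$. \qed

\subsection{Proof of Theorem~\ref{Zeros}}\label{ZeroProof}
We first recall the obstruction from \cite{Mro}. Suppose that $n=d\ell^k$, where $d\in\{1,3,4,6\}$ and $\ell$ is prime. By the hypothesis on $n$, we may assume that $\ell\neq3$ if $d=6$. Write $\z=\eta\xi$, where the order of $\xi$ is a power of $\ell$ and the order of $\eta$ is coprime to $\ell$. Then $\eta$ has order $1$, $3$, $4$ or $6$, and the last case occurs only if $\ell\geq5$. Modulo a prime of $R$ above $\ell$ we have $\xi\equiv1$, and so $V_K(\z)\equiv V_K(\eta)$. By (\ref{JonesCong}) and (\ref{Classical}), this residue is not zero.

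Conversely, suppose that $n$ is not of this form. If $n$ is not special, then Theorem~\ref{Values} applies. Otherwise $n=2N$ with $N=\ell^k$, where $\ell\geq5$ and $k\geq1$. For $\eta$ of order $6$, the order of $\z/\eta$ is divisible by $3\ell$. Hence $\beta(\z)$ is a unit, and its norm is $1$. We stack the encircled tangles of Section~\ref{TwiceOdd} for all $1\leq p<n$ coprime to $n$, except that we replace $p=N+2$ by a second copy of $p=1$. By (\ref{Beta}), the vector of the stack is a multiple of
$$\Bigl(1,\ \frac{\beta(\z)}{\beta(\z^{N+2})}\Bigr)=\bigl(1,\ -\theta^{-1}\bigr).$$
By rule (c), its closure is a link whose bracket vanishes. Merging the components of this link by $t_N$ moves gives a knot $K$ with $V_K(\z)=0$. \qed

\section{Examples}\label{Examples}

We first illustrate Theorem~\ref{Odd} with $n=5$, where $p=3$ and $s=t^3$. By (\ref{Affine}), the four successive cablings
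$$K\longmapsto\bigl(\bigl(\bigl(K_{3,5}\bigr)_{2,1}\bigr)_{3,-2}\bigr)_{2,7}$$
act on $J_K(2)$ by $F_{t,1/s}\circ F_{s,s}$, which is translation by $(t-1)(t^3-1)$. If $\z$ has order $5$, then applying them $m$ times to the unknot gives a knot with
$$V_K(\z)=1+m\,\frac{(\z-1)(\z^3-1)}{\z^2+\z^3}.$$

The smallest odd order that is not special is $35$. The polynomial
$$P(t)=1-\bigl(1-\Phi_{35}(t)\bigr)\bigl(1-\Phi_{35}(t^3)\bigr)$$
satisfies the hypothesis of Theorem~\ref{Odd}, because $\Phi_{35}(1)=1$. It vanishes at the primitive $35$th roots of unity. Therefore $\Phi_{35}$ divides the Jones polynomial of an iterated torus knot.

For $n=10$, the link in Section~\ref{ZeroProof} uses $p=1,1,3,9$. Let $\z=e^{\pi i/5}$, and let $\phi$ be the golden ratio. Then $\theta=\phi^2$, $\beta(\z)=\beta(\z^9)=\phi^{-1}$ and $\beta(\z^3)=-\phi$. The bracket of the link is a multiple of
$$1+\phi^2\cdot\phi^{-3}\cdot(-\phi)=0.$$

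The table below lists the orders $n\leq100$ for which we obtain a knot whose Jones polynomial is divisible by $\Phi_n$. The orders $18$ and $54$ are undecided, and no such knot exists for any other $n\leq100$.

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
Type of $n$ & Orders $n\leq100$\\
\hline
odd, not special & $35,\ 45,\ 55,\ 63,\ 65,\ 77,\ 85,\ 91,\ 95,\ 99$\\
divisible by $4$, not special & $40,\ 56,\ 60,\ 72,\ 80,\ 84,\ 88$\\
twice odd, not special & $70,\ 90$\\
$2\ell^k$ with $\ell\geq5$, $k\geq1$ & $10,\ 14,\ 22,\ 26,\ 34,\ 38,\ 46,\ 50,$\\
 & $58,\ 62,\ 74,\ 82,\ 86,\ 94,\ 98$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Jones} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Murakami} H. Murakami, \emph{A recursive calculation of the Arf invariant of a link}, J. Math. Soc. Japan \textbf{38} (1986), 335--338.

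\bibitem{LM} W. B. R. Lickorish and K. C. Millett, \emph{Some evaluations of link polynomials}, Comment. Math. Helv. \textbf{61} (1986), 349--359.

\bibitem{Ohtsuki} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and $3$-manifolds}, Geom. Topol. Monogr. \textbf{4} (2002), 377--572.

\bibitem{JZDT} X. Jin, F. Zhang, F. Dong, and E. G. Tay, \emph{Zeros of the Jones polynomial are dense in the complex plane}, Electron. J. Combin. \textbf{17} (2010), R94.

\bibitem{FLW} M. H. Freedman, M. J. Larsen, and Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. \textbf{228} (2002), 177--199.

\bibitem{CK} A. Champanerkar and I. Kofman, \emph{On links with cyclotomic Jones polynomials}, Algebr. Geom. Topol. \textbf{6} (2006), 1655--1668.

\bibitem{Mro} M. Mroczkowski, \emph{Infinitely many roots of unity are zeros of some Jones polynomials}, Geom. Dedicata \textbf{216} (2022).

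\bibitem{Habiro} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81.

\bibitem{RJ} M. Rosso and V. F. R. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.

\bibitem{Morton} H. R. Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 129--135.

\bibitem{KT} E. Kalfagianni and A. T. Tran, \emph{Knot cabling and the degree of the colored Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

\bibitem{Kauffman} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology \textbf{26} (1987), 395--407.

\bibitem{Lickorish} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics \textbf{175}, Springer, New York, 1997.

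\bibitem{EKT} S. Eliahou, L. H. Kauffman, and M. B. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology \textbf{42} (2003), 155--169.

\bibitem{Przytycki} J. H. Przytycki, \emph{$t_k$ moves on links}, Braids (Santa Cruz, 1986), Contemp. Math. \textbf{78} (1988), 615--656.

\bibitem{FG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4877--4888.

\end{thebibliography}
\end{document}
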